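# Degree sequences of 3-trees and of k-trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bose et al. characterized the degree sequences of 2-trees and asked about $k\ge3$. We characterize the degree sequences of 3-trees that have more than a constant number of distinct degrees, and we recognize all degree sequences of 3-trees in polynomial time. For every $k$ we prove a packing criterion that covers almost all sequences. When $k$ is part of the input, recognition is NP-complete.

## 1. Results

The *weight* of a vertex in a $k$-tree is its degree minus $k$. A *leaf* is a vertex of weight 0. Throughout, $W$ is a multiset of integers $w_1\ge\dots\ge w_n\ge0$, $n_j$ is the multiplicity of $j$, and
$$N=n-k-1,\qquad U=\{w-1: w\in W,\ w\ge2\}\quad\text{(a multiset)}.$$
We call $W$ *realizable* if it is the weight multiset of a $k$-tree. The conditions $\sum W=kN$, $w_1\le N$ and $n_0\ge2$ are necessary.

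**Previous work.** Bose et al. [1] proved that for $k=2$ these conditions suffice, with exactly two families of exceptions:

- the nonzero entries are four equal numbers, each at least 3;
- all entries are even and $n_0<n/3+1$.

Lotker et al. [2] showed that the three conditions almost always suffice for $k=2$, and that for no $k\ge2$ do they always suffice. For larger $k$ there are results on degree sets [3], a characterization for the wider class of maximal $k$-degenerate graphs [4], and constructions of particular sequences [5]; see also the survey [6]. I know of no earlier characterization or polynomial algorithm for any $k\ge3$. For *planar* 3-trees, recognition is NP-complete by the reduction of Zhang and Tian [7].

**Theorem 1.** Let $k=3$. There is a constant $c$ such that a multiset $W$ with at least $c$ distinct entries is realizable if and only if all of the following hold.

- (i) $\sum W=3N$ and $w_1\le N$.
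- (ii) $w_4+w_5\le N-1$.
- (iii) $n_0\ge\lceil(\alpha+2)/3\rceil+\lceil(\alpha'+2)/3\rceil$, where $\alpha\le\alpha'$ are the two smallest entries not equal to 0 or 2.
- (iv) If $w_1=N$ and all other entries are even, then $n_0\ge(n-1)/3+1$.
- (v) If $n_0\le3$, then $\sum_{u\in U}(2-u/d)\le n_0$, where $d=\gcd U$.
- (vi) If $n_0=2$, then $U$ splits into two parts of equal sum.

Moreover, whether an arbitrary sequence is the degree sequence of a 3-tree can be decided in polynomial time.

For general $k$, the *load* of a group of entries is $\sum(w+1)$, and its *slack* is $N+1$ minus its load. A *packing* is a partition of the $h_0=2k(k+1)$ largest entries into $k+1$ possibly empty groups of nonnegative slack. It is *$c$-good* if at most one group has both more than one entry and slack less than $c$.

**Theorem 2.** For each $k\ge2$ there is a constant $c_k$ with the following property. Let $W$ have sum $kN$, at least $c_k$ distinct entries, and $n_0,\dots,n_{k-1}\ge c_k$.

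- (a) If $W$ is realizable, it has a packing. If it has a $c_k$-good packing, it is realizable.
- (b) If $w_{k+3}\le N/(2k+2)$, then $W$ is realizable if and only if $w_1\le N$ and $w_{k+1}+w_{k+2}\le N-1$.

Consequently, the $n$-vertex $k$-trees have $(1-o(1))\,p(kN)$ degree sequences, where $p$ is the partition function.

**Theorem 3.** With $k$ in the input, recognizing degree sequences of $k$-trees is NP-complete, and W[1]-hard with parameter $k$, even when $n_0=2$.

Thus there is no good characterization uniform in $k$ unless NP = coNP. Our constants are very large. For 3-trees with fewer than $c$ distinct degrees we give an algorithm rather than a closed form. The complexity for fixed $k\ge4$ remains open.

## 2. Pieces

A *piece* is built from a $k$-clique, its *root*, by repeatedly adding a vertex adjacent to a $k$-clique. Its *content* is the multiset of weights of the non-root vertices, and its *size* is their number. Its *profile* lists the number of non-root neighbours of each root vertex; we reorder coordinates freely. Counting edges gives
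$$\sum\text{profile}=\sum_{\text{content}}(k-w),\qquad\qquad \sum W=kN\iff\sum_W(k-w)=k(k+1).\tag{1}$$
So if $\sum W=kN$ and the weights of a $k$-tree agree with $W$ except possibly in the multiplicity of one value other than $k$, they agree completely. We use this to avoid counting 1s or 2s.

Attaching a piece to a $k$-clique adds its profile to the weights of that clique. An attached (*pendant*) piece can be replaced by any piece with the same profile. Gluing nonempty pieces along their roots gives a $k$-tree in which the weight of a root vertex is the sum of its coordinates minus 1.

Take a $(k+1)$-clique $Q+z$ and attach pieces to $k$-subsets containing $z$. The result is a *connected piece* with root $Q$ and *top* $z$. The weight of $z$ is the total it receives, and each root coordinate is 1 plus the total received. Every piece is a gluing of connected pieces.

When just one piece is attached, we say that its coordinate $p$ at $z$ is *emitted*. Then $p$ joins the content, that coordinate becomes 1, and the others increase by 1. *Emitting 0* means adding a leaf on the root, which increases every coordinate by 1. This is essentially the state dynamics of juggling sequences [8].

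Emitting $0,1,\dots,\kappa-1$ from the empty piece gives the *staircase of height* $\kappa$, with profile $(1,2,\dots,\kappa,\dots,\kappa)$. For $k=3$ we also use the following.

- The *strip* $S_\ell$ has one 0, $\ell-1$ ones, and profile $(1,\ell,\ell)$.
- A *fan* has a top of weight $b=a_1+a_2+a_3$ with $b$ leaves, of which $a_i$ miss root vertex $i$. Its profile is $(b+1-a_i)_{i=1}^3$.
- A *fork* is obtained by gluing $S_\ell$ and $S_{\ell'}$ to get $(\ell+\ell',\ell+1,\ell'+1)$ and emitting $\ell+\ell'$. Its profile is $(1,\ell+2,\ell'+2)$. If a leaf is added first, it emits $\ell+\ell'+1$ and has profile $(1,\ell+3,\ell'+3)$.

Three moves apply to a profile $(1,q,p)$.

- **M1.** Emit 1, giving $(1,q+1,p+1)$.
- **M2.** Emit 0 and then 2, giving $(1,q+2,p+2)$.
- **M3.** Make the first root vertex the top, with one additional leaf that misses the second root vertex. This gives $(2,q+1,p+2)$. Then emit 2. The result is $(1,q+2,p+3)$, and the content gains $0,2,2$.

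**Lemma 4.** For fixed $k$ and $c$, realizability of multisets with at most $c$ distinct entries is decidable in polynomial time.

*Proof.* There are at most $(n+1)^c$ submultisets of $W$, and all coordinates are at most $n$. By increasing size, tabulate the attainable pairs (content, profile) of pieces, and the pairs (content, $(k+1)$-vector) of collections attached around a top. The constructions above are recurrences for these tables. Every $k$-tree is a piece, and its content and profile determine its weights. ∎

Condition (vi) is a subset-sum problem with total $O(n)$. So the last assertion of Theorem 1 follows from the characterization and Lemma 4.

## 3. Chains and hardness

Start from one leaf and emit positive coordinates only. Write the profile as $(1,t-P_1,\dots,t-P_{k-1})$, where $t$ is the size and initially every $P_i=0$. Emitting 1 only increases $t$. Emitting $w=t-P_i\ge2$ first moves $P_i$ to $t-1$, a *step* of length $w-1$.

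These *chain pieces* therefore correspond to systems of $k-1$ increasing integer chains that start at 0 and have no other point in common pairwise. If there is at least one step, $t$ may be any integer that exceeds the largest point by at least 2.

A $k$-tree with at least $k+1$ non-leaves has a clique tree whose end nodes are exactly the cliques containing leaves. To obtain it, delete the leaves, take a clique tree, and add their cliques as end nodes. Each old end node has a private vertex, and so acquires a new neighbour.

**Lemma 5.** Let $k\ge2$, $N\ge2$, $\sum W=kN$ and $n_0=2$. Then $W$ is realizable if and only if $U$ can be arranged as the steps of $k-1$ chains from 0 to $N-1$ with pairwise disjoint interiors.

*Proof.* The clique tree is a path, so a realization is a chain piece of size $N$ glued to a leaf. The root weights are 1 and the numbers $N-P_i$, which supply the last steps to $N-1$. The converse follows by reversing this construction and using (1). ∎

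**Proof of Theorem 3.** Membership in NP is clear. Unary Bin Packing is NP-complete, and W[1]-hard in the number $r$ of bins [9]. After padding with unit items, we may ask whether positive integers $a_1,\dots,a_m$ with total $rS$ split into $r$ groups of sum $S$. Put
$$k=r+1,\quad q=r(r+1)+1,\quad N=qS+r+2,\quad U=\{qa_1,\dots,qa_m\}\cup\{1,1,2,2,\dots,r,r\}.$$
Let $W$ consist of two zeros, $qS+2-m$ ones, and the numbers $u+1$ for $u\in U$. It has $N+k+1$ entries and sum $kN$.

Given a solution, let chain $i$ take the step $i$, then the steps $qa_j$ of group $i$, then the step $r+1-i$. Its interior points are congruent to $i$ modulo $q$, so Lemma 5 applies. Conversely, the small steps total less than $q$. Hence a chain of length $qS+r+1$ contains items of total exactly $S$. ∎

A *pair* for a multiset $R$ of positive integers is an arrangement of $R$ as the steps of two chains from 0. Its *lead* is the distance between their ends. It is *proper* if the chains meet only at 0 and, when the lead is 0, at the end. A *$v$-loop* consists of $jv$ and $j-2$ copies of $v$, where $j\ge2$. It contributes 0 to $\sum(2-u/v)$.

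**Lemma 6.** Let $o\ge0$ be a signed sum $\sum_{u\in R}\pm u$. Either $R$ has a proper pair with lead $o$, or, for some $v$, $R$ consists of $v$-loops and $m$ further copies of $v$, where $mv\ge o+2v$, and $m\ge4$ if $o=0$.

*Proof.* Cut a pair with lead $o$ at its common points. This splits $R$ into proper pairs, called parts. All have lead 0, except one of lead $o$ if $o>0$. Take such a splitting with fewest parts, and suppose it has at least two. Imagine both chains of a part with positive lead continued by an infinite step.

A *tip* of a part is a common endpoint of its two chains, and its *value* is the shorter step there. Two parts can be laid tip to tip at 0, with the chains joined in either way. If the values $x,x'$ differ, make these steps consecutive and swap them. The point 0 of that chain moves to $x'-x$, which is not on the other chain, so the parts merge. Hence all tips have the same value $v$.

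Let a part $F$ have steps $v\le y$ at a tip, and let $F'$ be another part. If $y=v$, then $F=\{v,v\}$. Otherwise the steps of the first chain that end before $y$ can be permuted freely, so they all equal $v$. Say there are $j$ of them. If $y$ is infinite, $F$ consists of these $j=o/v$ steps.

If $y$ is finite, let it follow the step $v$ of $F'$ and swap the two. This moves 0 to $y-v$. By minimality that point lies on the other chain, so $y=(j+1)v$. In $F$, delete the $j$ steps and replace $y$ by $v$. The pair stays proper, keeps its lead, and loses a $v$-loop. The inverse operation adds this loop to $F'$.

Repeating this shows that each part consists of loops and either 2 or $o/v$ further copies of $v$. ∎

## 4. Necessity

A $k$-tree has a proper $(k+1)$-colouring. Each of its $N+1$ maximal cliques contains every colour, and a vertex of weight $w$ lies in $w+1$ of them. Thus every colour class has load exactly $N+1$. This gives a packing, and gives $w_{k+1}+w_{k+2}\le N-1$ by pigeonhole.

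Now let $k=3$. Conditions (i) and (ii) are proved. If $w_1=N$, then $W$ is realizable exactly when $W\setminus\{w_1\}$ is realizable by a 2-tree [1, Section 6]. The theorem of [1] therefore gives (iv), and also gives sufficiency when $w_1=N$.

If $n_0=2$, Lemma 5 gives (vi). The $|U|-2$ interior points are distinct multiples of $d$ in $(0,N-1)$, which gives (v). Conversely, (v) and (vi) suffice by Lemmas 5 and 6, since the second outcome of Lemma 6 would give $\sum(2-u/d)\ge4$.

**Condition (v) for $n_0=3$.** In general,
$$\sum U=2N-4+n_0,\qquad \sum_U(2-u)=12-3n_0-2n_1.\tag{2}$$
This settles $d=1$, so let $d\ge2$. The graph is a central $K_4$ with three chain pieces attached. Let the $i$th have size $t_i$ and chain ends $P_i\le P_i'$, and put $q_i=t_i-P_i'$. It has at most $P_i'/d$ steps, and $q_i\ge2$ if $P_i'>0$.

Since $\sum U=2\sum t_i-1$, the number $\varepsilon=(2\sum q_i-1)/d$ is an odd integer. If $g$ central vertices have weight at least 2, then $\sum_U(2-u/d)\le2g-\varepsilon$.

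Replace each profile by $(1,q_i,q_i)$. The central weights stay positive and congruent to 1 modulo $d$, and those that were at least 2 remain so. They now total $\varepsilon d+4$. Hence $\varepsilon\ge g$, and $\varepsilon\ge5$ if $g=4$. Therefore $2g-\varepsilon\le3$.

**Condition (iii).** We claim that a nonempty piece whose content consists of 2s and $j$ zeros has size at most $3j-2$. It suffices to treat connected pieces. Such a piece is a rooted tree of connected subpieces, in which a top of weight 2 has one or two children.

No connected subpiece has both 1 and 2 in its profile:

- A leaf has profile $(1,1,1)$.
- With two children, a coordinate 1 forces the other coordinates to be at least 3.
- With one child, of profile $(2,p,q)$, the profile is $(1,p+1,q+1)$, and $p,q\ne1$ by induction.

An only child must have a coordinate 2, so it has two children itself. There are $j-1$ vertices with two children, and hence at most $j-1$ with one. This proves the claim.

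From a realization, repeatedly delete simplicial vertices whose original weight is 0 or 2. The remaining 3-tree has two nonadjacent simplicial vertices, with original weights outside $\{0,2\}$. Their weights come from disjoint collections of deleted pieces. By the claim, weight $w$ requires at least $\lceil(w+2)/3\rceil$ leaves. This proves (iii).

## 5. The general construction

The largest entries will form a core. The other entries are grouped into blocks, which are assembled into boundedly many pieces attached to the core.

### 5.1 Blocks

Let $0\le s\le\kappa\le k$ and $r=\kappa-s$. A *block of shape* $(s,\kappa)$ is defined as follows.

- If $r=0$, it is a single entry $s$, called a *unit*. Its size is $\ell=1$.
- If $r\ge1$, it consists of *main entries* $\kappa<b_1\le\dots\le b_r$ and $b_r-\kappa$ copies of $s$. Its size is $\ell=b_r-s$, and its *spread* is $b_r-b_1$.

Among the positions $0,\dots,k$, call $0,\dots,s$ *bases*, $s+1,\dots,\kappa$ *tracks*, and the rest *cones*. The *gain* $g_i$ is 0 at a base, $b_r-b_j$ at track $\kappa+1-j$, and $\ell$ at a cone. The *cost* is $\ell-g_i$. Costs vanish exactly at cones, and they total $\sum(w+1)$ over the block.

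A family of blocks of one shape is *sorted* if the blocks can be listed so that all their main entries appear in nondecreasing order.

**Lemma 7.** (a) A sorted family of shape $(s,\kappa)$ extends a pendant staircase of height at least $\kappa$ to a piece, called a *leg*. Its profile, on positions $1,\dots,k$, is that of the staircase plus the sum of the gains. If the height is $\kappa$, each cone is adjacent to the whole leg.

(b) Let $k=3$. Suppose the family is nonempty, and either has shape $(0,2)$, or has shape $(0,3)$ or $(1,3)$ with all main entries at least 6. Then a leg can be built using, instead of a staircase, at most three zeros and, for shape $(1,3)$, one 1. Its profile exceeds the sum of the gains by between 0 and 6 per coordinate, and a cone is adjacent to the whole leg.

*Proof.* (a) For units, emit $s$ repeatedly. Otherwise write coordinate $i\le\kappa$ as $i+e_i$. Between blocks we maintain $0=e_1=\dots=e_{s+1}\le\dots\le e_\kappa$, where $e_\kappa$ is the total spread so far.

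Emitting $s$ increases $e_{s+1},\dots,e_\kappa$ by 1. Emitting coordinate $\kappa$ changes this list to $0,e_{s+1},\dots,e_{\kappa-1}$.

Take the blocks in increasing order. Within a block, emit $b_j$ from position $\kappa$ after exactly $b_j-\kappa-e_{\kappa+1-j}$ copies of $s$, where $e$ is read at the start of the block. These counts are nondecreasing and end at $b_r-\kappa$. They are nonnegative because the earlier spreads total at most $b_1-\kappa$. The block increases $e_{\kappa+1-j}$ by $b_r-b_j$, and each cone coordinate by $\ell$.

(b) Just after the first main entry $b$ is emitted in (a), replace the piece as follows.

| Shape | Profile in (a) | Replacement | Extra entries |
|---|---|---|---|
| $(0,2)$ | $(1,b,b+1)$ | fan $(2,b,b+1)$ | $0,0$ |
| $(0,3)$ | $(1,b-1,b)$ | fan $(4,b-1,b)$ | $0,0,0$ |
| $(1,3)$ | $(1,2,b)$ | fork $(1,4,b)$ | $0,0,1$ |

The rest of the first block is unaffected, and afterwards $e_\kappa$ is larger by 1, 3 or 2 respectively. This excess is at most $b-\kappa$, so $e_\kappa\le b_1-\kappa$ still holds for every later block. ∎

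### 5.2 Preparation

Fix an integer parameter $K\ge1$, and put
$$C=(k+2)K+k^2+4,\qquad h=h_0+(k+1)(C+2).$$
Constants $\tau$ and $Z$, depending only on $k$ and $K$, are chosen in §5.4. Let $c^*$ be sufficiently large in terms of these. Assume that $W$ has sum $kN$, at least $c^*$ distinct entries, at least $c^*$ zeros, and a $c^*$-good packing. In this section, $O(1)$ is independent of $c^*$ and $W$.

Add $w_{h_0+1},\dots,w_h$ in turn, each to a currently lightest group. Each is at most $N/(2k+2)$, and the lightest load is at most $(kN+h)/(k+1)$. So the receiving group keeps slack at least $N/(4k+4)$.

Call the $h$ grouped entries the *core*, and put $L=w_h\ge c^*-h$. Every load is now at least $(C+1)L$. Otherwise no group would have received more than $C+1$ of the added entries.

Let $\sigma_i$ be the slack of group $i$. The group is *tight* if $\sigma_i<Z$, and its *budget* is $\beta_i=\max(\sigma_i-Z,0)$. Set aside a *reserve* consisting of $\min(n_j,\tau)$ copies of each $j=1,\dots,k-1$, and enough zeros to make its load $\sum(\sigma_i-\beta_i)$. It has between $Z-k^2\tau$ and $(k+1)Z$ zeros. The remaining entries form the *pool* $X$. They are at most $L$, and
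$$\sum_i\beta_i=\sum_{w\in X}(w+1).\tag{3}$$
The number $\eta_i=|X|-\beta_i$ differs from the load of group $i$ by $O(1)$, so $\eta_i\ge CL$. By (3), at least two groups have positive budget, and so are not tight.

### 5.3 The plan

To *plan* a block, remove it from $X$, match its positions bijectively with the groups, and subtract its costs from the budgets. The shape and the matching form its *type*. Planning preserves (3) and lowers $\eta_i$ by $g_i$. Budgets will stay nonnegative, so tight groups are always cones.

Choose a set $I_0$ of groups that includes all groups of budget greater than $KL$, and put $\kappa_0=|I_0|-1$.

**Step 0 (optional).** Plan any blocks with $r\le1$ and total size at most $KL$, within the budgets.

**Step 1.** Repeat the following while $X$ has an entry greater than $\kappa_0$. Put $I=\{i\in I_0:\beta_i\ge L\}$ and $\kappa=|I|-1$. Choose $s<\kappa$ occurring at least $L$ times in $X$. Plan a block of shape $(s,\kappa)$ whose main entries are the largest in $X$ and whose non-cones are $I$. If only $r'<\kappa-s$ entries exceed $\kappa_0$, use them instead in a final block of shape $(s,s+r')$ with non-cones in $I$.

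We check that this is possible. The sets $I$ decrease, and the spreads total at most $L$. So before each iteration, the groups in the previous $I$ (initially, all groups) have $\eta_i\ge(C-K-1)L$. Hence $|X|>(k+1)KL$, and (3) gives $I\ne\emptyset$. Again by (3),
$$\sum_X(\kappa-w)=\sum_{i\in I}\eta_i-\sum_{i\notin I}\beta_i\ge(C-K-1-kK)L\ge k^2L.$$
So $s$ exists. All costs are at most $L$, so the budgets suffice.

Afterwards, the groups in the last $I$ have $\eta_i\ge(C-K-2)L$, and the others have $\beta_i\le KL$. Therefore
$$\eta_i\ge L\quad\text{for every } i\text{ at the end of Step 1.}\tag{4}$$

**Step 2.** Now all entries are at most $\kappa_0$. We maintain $0\le\beta_i\le M$, where $M=|X|$, and continue while $M$ exceeds a constant $M_0(k)$.

Let $\mu$ be the mean of $X$, and let $\kappa$ be a nearest integer to $\mu$. Let $a$ and $b$ be the least and greatest values occurring at least $k$ times. For large $M$ we have $a\le\kappa\le b$. If $\kappa\in\{a,b\}$, take the unit $\kappa$. Otherwise take a block of shape $(a,\kappa)$ with all main entries equal to $b$. The block has spread 0 and size at most $k$. Plan it with the $\kappa+1$ groups of largest budget as non-cones.

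The budgets total $(\mu+1)M$. So the $(\kappa+1)$st largest is at least $M/(2k+2)\ge k$. The next, if it exists, is at most $(\mu+1)M/(\kappa+2)\le M-k$. Thus the invariant persists.

Every family of planned blocks of one shape is sorted. Call a shape *available* if the reserve has $\tau$ copies of each of $1,\dots,\kappa-1$, or if Lemma 7(b) applies to its planned blocks. Note that if the initial pool contains a 1, then the reserve contains $\tau$ ones.

### 5.4 Carrying out the plan

**Proposition 8.** If every planned shape is available, then $W$ is realizable. If no group is tight and $n_1,\dots,n_{k-1}\ge\tau$, the realization can be chosen to contain $\tau$ disjoint pendant staircases of height $k$.

*Proof.* Let $T=(k+1)^2(k+1)!$, a bound on the number of types. Obtain $H$ from $h+k$ by applying $x\mapsto x+k(k+1)(x+1)$ a total of $T$ times. It will bound the number of core entries. Put
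$$\tau=2T+4H,\qquad B=(4k)^{H+2},\qquad A_1=B+3k.$$
Choose $B'$ large in terms of these, put $A_2=B+2k+B'$, and then choose $Z$ large.

**Bookkeeping.** Start with a $(k+1)$-clique of *current vertices*, one per group, each assigned an entry of its group. The other core entries are *waiting*, and a group with a waiting entry is *open*. The *need* $\rho_i$ is the assigned entry of the current vertex minus its present weight. If $M$ vertices remain to be added, define
$$\sigma_i=M-\rho_i-\sum_{w\text{ waiting in }i}(w+1).$$
Initially this is the slack defined earlier.

Attaching a piece of size $\ell$ and profile $p$ to $k$ current vertices lowers $\rho_i$ by $p_i$ and $\sigma_i$ by $\ell-p_i$. Here $p_i=0$ for the omitted group. If $\rho_i=0$, a new vertex joined to the other $k$ current vertices can become current for group $i$ and take a waiting entry. This changes no slack. The total slack always equals the load of the unused non-core entries.

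It suffices to reach a state with no open group, only zeros unused, and all $\sigma_i\ge0$. Then attach $\sigma_i$ leaves omitting group $i$, for each $i$. Now $M$ and all slacks vanish, so all needs vanish.

**Switches.** At most one tight group is open. Let $\nu$ be the least need of an open group. If the open tight group has need at most $\nu+\nu/(2k)$, choose it. Otherwise choose an open group of need $\nu$. To *switch* the chosen group $i$, attach $\rho_i$ leaves, distributing the omitted groups evenly over the non-tight groups other than $i$. Then replace its current vertex.

After the leaves are attached, every other open group has need at least $\nu/(2k)-1$. After the replacement, it has need at least $\nu/(4k)$, provided $\nu\ge8k$. All core entries will be at least $B$. So a series of at most $H$ switches is possible whenever it starts with all open needs at least $B$.

Before each placement below, we switch for as long as some open need is less than $A$. Here $A=A_1$ in Stages 1 and 3, and $A=A_2$ in Stage 2. A switch uses at most $2A$ leaves.

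Blocks of one type that are placed consecutively, with no switch between them, form one leg by Lemma 7. It is started from the reserve and attached to the current vertices according to its type. We compute needs as if the leg so far were attached. Thus a block lowers $\rho_i$ by $g_i$, and by at most $2k$ more if it starts a leg.

To *dissolve* a block, make each $b_j$ a waiting core entry of the group at its track, and turn the copies of $s$ into units with the same bases. Compared with the plan, this costs each track at most $k$ extra slack and costs cones nothing.

A block is *long* if $b_1\ge B'$. At most one block has $b_1<B'\le b_r$. Dissolve it at the outset, but set aside its main entries below $B'$, and its units, for Stage 2.

**Stage 1: long blocks.** Treat these type by type, in decreasing order within each type. Place a block if $\rho_i-g_i\ge B+2k$ for every open group $i$.

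Otherwise choose an offending group $i$. It is a track or a cone, because $\rho_i\ge A_1$. Dissolve the block and place its units until $i$ has been switched. This takes at most $g_i-k\le b_r-\kappa$ units. Postpone the other units to Stage 2. If $i$ is a track, let its new current vertex take the entry it has just received.

We verify the bounds $H$ on core entries and $\tau$ on legs by induction over time. Within these bounds, switches and leg starts lower any need by a total of at most $Y=H(2A_1+1)+2k\tau$. We take $B'>Y+A_1$.

Suppose a track causes the dissolution of a block with least main entry $b_1$. Its new need is at least $b_1$. Until the type changes or a cone causes a dissolution, each later block lowers this need by at most its spread, whether it is placed or dissolved. These spreads total at most $b_1-B'$. So this track causes no further dissolution in that period.

Cones receive no new entries during a type. If a type starts with $x$ core entries, cones therefore cause at most $x$ dissolutions, and there are at most $(k+1)(x+1)$ dissolutions in all. This gives the bound $H$. A leg starts only at a new type or after a switch or dissolution, which gives the bound $\tau$.

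Finally, dissolving may open a group that was not open, so we must check that its need is large. A long block, placed or dissolved, lowers $\rho_i+\sum_{\text{waiting}}(w+1)$ by at most $g_i$. By (4), this quantity stays at least $L-O(1)>A_1$ throughout Stage 1, as required.

**Stage 2: small items.** Place the remaining blocks and units, type by type. Each has size less than $B'$, so open needs stay at least $B$.

At most $k\tau+M_0+k$ nonzero non-core entries remain, each less than $B'$. For each such $w$, emit $w$ zeros and then $w$. This gives the profile $(1,w+1,\dots,w+1)$, which costs slack in only two groups. Attach it so that these two groups are not tight.

Tight groups have lost no slack so far. The unplanned costs to other groups, and the number of reserve zeros used, are bounded independently of $Z$. For large $Z$, the reserve therefore suffices, and every non-tight group still has slack at least $2HA_1$.

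**Stage 3: zeros.** While some group is open, switch if required. Otherwise attach a leaf omitting a group of largest slack. An open group implies $M>B'$, so the largest slack is at least $(B'-H)/(k+1)>2HA_1$. These leaves therefore never take a slack below $2HA_1$, which covers all remaining switches. We reach the required state.

For the last assertion, start every leg with a staircase of height $k$, and attach the unused ones among the $\tau$ staircases in Stage 2. The additional costs are bounded, and no group is tight. ∎

**Proof of Theorem 2.** Necessity is in Section 4. For (a), take $K=1$, let $I_0$ contain all groups, and omit Step 0. Every shape is available.

For (b), put $w_1,\dots,w_k$ in separate groups and $w_{k+1},w_{k+2}$ together in the last. Add the remaining entries up to $w_{h_0}$ to lightest groups. The estimate in §5.2 shows that this packing is $c_k$-good when $c_k$ is large.

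For the count, the nonzero weights partition $m=kN$, which gives the upper bound. The Hardy–Ramanujan formula $p(m)\sim e^{\pi\sqrt{2m/3}}/(4\sqrt3\,m)$ gives $p(m-j)\sim p(m)$ for fixed $j$. So almost every partition contains each of $1,\dots,c_k$ at least $c_k$ times. For fixed $\varepsilon>0$, at most $m\,p(\lfloor(1-\varepsilon)m\rfloor)=o(p(m))$ partitions have a part above $\varepsilon m$. By conjugation, the same bound holds for partitions with more than $\varepsilon m$ parts. Hence almost every partition, padded with zeros, is realizable by (b). ∎

## 6. Sufficiency in Theorem 1

Let $k=3$ and assume (i)–(vi). By Section 4 we may assume $w_1<N$ and $n_0\ge3$. Choose constants
$$K_1\ll K_2\ll\Gamma\ll Q\ll c.$$
In particular, $K_1$, $K_2$ and $\Gamma$ are large compared with the constants of Section 5 for $K=1$, $K=20K_1$ and $K=K_2+2$ respectively. Let $\lambda$ be the $Q$th smallest distinct entry. Then at least $c-Q$ distinct entries exceed $\lambda$.

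### Case 1: $n_0,n_1<\Gamma\lambda$

For $b\notin\{0,2\}$, a suitable sequence of $\lceil(b-1)/3\rceil$ moves M2 and M3 turns one leaf into $(1,q,b)$ with $q\le b$. Emitting $b$ gives $(1,2,q+1)$. By (iii), we can build such pieces for both $\alpha$ and $\alpha'$. Call the remaining zeros and ones *spare*.

A piece with profile $(1,2,p)$ can absorb $j$ spare entries together with any entry $b\ge p+2j$. First emit some 2s. Then apply M1 for each spare 1 and M2 for each spare 0. Choose the number of initial 2s so that the third coordinate ends at $b$, and emit $b$. The new profile is $(1,2,p')$ with $3\le p'\le3+2j$.

Extend the first piece in this way, using entries $b\ge\lambda+3$. Use one round with $j=0$. Then use at most $11\Gamma$ rounds with $j\le\lambda/5$ to absorb all spare entries, and one more round with $j=0$. The profile is now $(1,2,3)$.

With $j=0$, absorb all remaining entries that are at least 3, except one entry $b^*\ge\lambda+3$. Let the second piece have profile $(2,1,p'')$, where $p''\le\lambda+1$. Emit 2s in the first piece until its third coordinate is $b^*+1-p''$, and glue the two. The root weights are $2,2,b^*$. The number of 2s is correct by (1).

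### Case 2: $n_0<\Gamma$ and $n_1\ge\Gamma\lambda$

Put $e=n_0-3$. Given three entries $x\ge y\ge z\ge2$, called the *hub*, let $R=U\setminus\{x-1,y-1,z-1\}$. Call $o>0$ *admissible* if $\Delta=x-y-o$ satisfies
$$-(z-e-4)\le\Delta\le z-e-2.$$

**A proper pair for $R$ with admissible lead suffices.** By (2), $\Delta\equiv z-e\pmod2$. Put
$$\ell=\frac{z-e+\Delta}2\ge2,\qquad \ell'=\frac{z-e-\Delta}2\ge1,\qquad q=y-e-\ell'\ge2.$$
The pair gives a chain piece with profile $(q+o,q,1)$. Glue it to strips with profiles $(\ell,1,\ell)$ and $(1,\ell',\ell')$, and to $e$ leaves. The root weights are $x,y,z$, and the number of 1s is correct by (1).

**First hub.** Take the three largest entries. We claim that $R$ has an admissible signed sum.

The signed sum $\sum R$ satisfies the upper bound on $\Delta$, by (2) and $x\le N$. Let $o$ be the least positive signed sum that satisfies this bound. The lower bound then follows from two facts.

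- Consecutive signed sums differ by at most $2(z-e-4)$. Indeed, choose $u_0\in R$ in $[e+4,z-e-4]$. The prefix sums of $R\setminus\{u_0\}$, taken with and without $u_0$, run from 0 to $\sum R$ with gaps at most $z-e-4$.
- Some signed sum lies in $(0,z-e-4]$. Indeed, choose two entries of $R$ with difference $\delta\in[e+4,z/4]$. The other entries have a signed sum $S\in[0,z]$. Use $S-\delta$ if it is positive, and $S+\delta$ otherwise.

The required entries exist because $R$ has many distinct values, all below $z$.

Now apply Lemma 6 to the largest admissible signed sum $o$. We are done unless $R$ consists of $v$-loops and $m$ further copies of $v$, with $mv\ge o+2v$. In that event the copies of $v$ fill all gaps, so the subset sums of $R$ are all the multiples of $v$ up to $\sum R$. Thus $o+2v$ is a signed sum. By maximality,
$$mv>x-y+z-e-4.$$

**Second hub.** Choose five distinct *special* values in $R\cap[(e+6)v,\lambda)$. The rest of $R$ totals at least $mv+20\lambda$, and its subset sums still have gaps $v$. Give $x-1,y-1,z-1$ the signs $+,-,+$. We obtain:

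> (∗) The signed sums of $U$ without the five special values include a progression of difference $2v$ spanning $[-10\lambda,10\lambda]$. This remains true after deleting one copy of $v$.

Take as the new hub $x'\ge y'\ge z'$ the entries corresponding to three special values, and let $R'$ be the rest of $U$. Every integer in $[x'-y'+1,\,x'-y'+2v]$ is admissible. So $R'$ has an admissible signed sum by (∗).

By Lemma 6 we are done unless $R'$ also consists of $v$-loops and copies of $v$. Then $v=d$ and $\sum_U(2-u/d)>-3\lambda$. Since $n_1\ge\Gamma\lambda$, (2) excludes $d=1$.

*Suppose $n_0\ge4$.* Start the chain piece with a fork in which $\ell+\ell'=d+1$ and $\ell-\ell'\in\{1,2\}$. This uses one step $d$ and one extra zero. The two chains now start at distance $\ell-\ell'$, which is not divisible by $d$, so they never meet.

Begin them with the two remaining special values, which exceed the fork's coordinates. By (∗), the other steps can be distributed so that the lead lies in the interval above. The lead is congruent to $\sum R'+1$ modulo 2. So the hub construction works with $e-1$ in place of $e$.

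*Suppose $n_0=3$.* By (2), $d$ is odd and $\sum U-d$ is a multiple of $2d$. By (∗), $U\setminus\{d\}$ has signed sum 0. By (v), it satisfies $\sum(2-u/d)\le2$. So Lemma 6 gives a proper pair with lead 0.

The corresponding 3-tree with two leaves contains a pendant strip $S_\ell$ for every $\ell\le d+1$. Replace $S_{(d+5)/2}$ by the fork with $\ell=\ell'=(d+1)/2$, which has the same profile. This supplies the missing entries $d+1$ and 0, and (1) finishes the case.

### Case 3: $n_0\ge\Gamma$, and $n_a\ge\Gamma\lambda$ for some $a\in\{0,1\}$

Put $w_1,\dots,w_{24}$ in turn into a lightest of four groups (Graham's rule [10]), with $w_5$ joining $w_4$. Suppose that $w_j$, with $j\ge6$, joins a group of load $y$. Some group already has two entries, and the other three have load at least $y$. So the total load, including $w_j$, is at least $3(y+w_j+1)$.

The receiving group therefore keeps slack at least $(\sum_{i>24}w_i-21)/3\ge\Gamma\lambda$. Every other group is a singleton or $\{w_4,w_5\}$. By (i) and (ii), we have a $\Gamma\lambda$-good packing. Call a group *narrow* if its slack is at most $K_2\lambda$. In each use of Section 5 below, $L\ge\lambda$.

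**(3a) No group is narrow, and $n_v\ge K_1\lambda$ for some $v\in\{2,3,4,5\}$.** We build a piece with profile $(1,2,3)$ and size at most $3\lambda$. It uses at most three entries from $[6,\lambda]$, copies of $a$ and $v$, and at most three further zeros.

- For $v=2$ and $a=1$, take the staircase.
- For $v=2$ and $a=0$, build $(1,2,p)$ from an entry $b$ as in Case 1. Then emit 2s and a larger entry.
- For $v\ge3$ and $a=0$, choose $b<b_1<b_2$ congruent modulo $v$. Start with the fan $(b+1,b,2)$, and number the later emissions $0,1,2,\dots$. The first coordinate emits $b_1$ at time $b_1-b-1$, and then emits $v$ every $v$ steps. The third emits $v$ at all times congruent to $-2$ modulo $v$. The second emits $b_2$ at time $b_2-b$, and we stop. At all other times emit 0. The last three emissions use the three different coordinates, so the profile is $(1,2,3)$.
- For $v\ge3$ and $a=1$, choose $b<b_1<b_2$ with $b_1\equiv b_2\pmod{v-1}$. A fork with top weight $b$, with the additional leaf if $b$ is even, gives $(1,p+1,p)$ with $p+1\le b$. Its chains start at 0 and 1. Let the first take the step $b_1-1$ and then steps $v-1$ up to the point $b_2-1$. Let the second take the single step $b_2-1$. The resulting profile is $(1,2,3)$.

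With the constants for $K=1$, build $\tau$ such pieces from disjoint parts of $W$. Replace the content of each by $\{0,1,2\}$. By (1), the sum condition is preserved. Slacks fall by at most $3\tau\lambda$, so the hypotheses of §5.2 hold and no group is tight. Proposition 8 gives a realization with $\tau$ pendant staircases. Replace these by our pieces.

**(3b) No group is narrow, and $n_2,\dots,n_5<K_1\lambda$.** Take $K=20K_1$ and let $I_0$ contain all groups. In Step 0, put each pool entry $v\in\{2,\dots,5\}$ into a block of shape $(a,a+1)$, or make it a unit if $v=2$ and $a=1$. The total size is at most $20K_1\lambda$, which is less than every budget.

Step 1 then uses only $s\le1$ and main entries at least 6. Step 2 uses only the units 0 and 1. All these shapes are available, so Proposition 8 applies.

**(3c) Some group is narrow.** Take $K=K_2+2$ and let $I_0$ consist of the groups that are not narrow. Then every planned shape has $\kappa\le2$. The only shape that can be unavailable is $(2,2)$, the unit 2. This requires exactly one narrow group and $n_1<\tau$, so we may assume both, and hence $a=0$.

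*Suppose the narrow group is $\{w_4,w_5\}$.* Then $w_1+\dots+w_5\ge\frac52(N-1-K_2\lambda)\ge2.4N$, so the pool has mean less than 1. Step 1 removes blocks of mean at least 1. While the mean is at most 1, Step 2 removes blocks of mean 1, or a single zero when the mean is at most $1/2$. So the mean stays at most 1, and no unit 2 is planned.

*Suppose the narrow group is a singleton $\{x\}$.* Its slack is at least 1, because $w_1<N$.

If $n_2\le\lambda$, use Step 0 to put every 2 in the pool into a block $\{2,0\}$, whose non-cones are the two groups of largest budget. By (3) and $\eta_i\ge CL$, both budgets are at least $CL/3\ge2\lambda$. No unit 2 is then planned.

If $n_2>\lambda$, choose an entry $b\in[3,\lambda]$. Starting from a leaf, reach $(1,b,b)$ by moves M2 if $b$ is odd. If $b$ is even, reach $(1,b,b-1)$ by one M3 and moves M2. Emit $b$. This gives a piece $P$ of size $b+1$ and profile $(1,2,p)$, where $p\in\{b,b+1\}$.

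In $W$, replace the content of $P$ by $\{0,1\}$, and replace $x$ by $x-p+2$. The sum condition is preserved. The slack of the singleton falls by at most 1, and the other slacks fall by less than $\lambda$. Apply Section 5 to this multiset, with the same groups and the same $I_0$.

In Step 0, spend the singleton's whole budget on units 0. This group is then a cone of every later block, and it is never open. Hence all units 2 can be placed at the start of Stage 2 as a single leg, on one staircase of height 2. The reserve contains the 1 that this staircase requires, and the leg lowers open needs by at most 2. If there are no units 2, attach the staircase alone in the same position.

The rest of the proof of Proposition 8 is unchanged. The realization contains a pendant staircase with profile $(1,2,2)$ whose last root vertex has weight $x-p+2$. Replacing this staircase by $P$ realizes $W$.

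The three cases are exhaustive, so Theorem 1 is proved. ∎

## References

1. P. Bose, V. Dujmović, D. Krizanc, S. Langerman, P. Morin, D. R. Wood, S. Wuhrer, A characterization of the degree sequences of 2-trees, *J. Graph Theory* 58 (2008); arXiv:cs/0605011.
2. Z. Lotker, D. Majumdar, N. S. Narayanaswamy, I. Weber, Sequences characterizing $k$-trees, *COCOON 2006*, LNCS 4112.
3. R. A. Duke, P. M. Winkler, Degree sets of $k$-trees: small $k$, *Israel J. Math.* 40 (1981).
4. M. Borowiecki, J. Ivančo, P. Mihók, G. Semanišin, Sequences realizable by maximal $k$-degenerate graphs, *J. Graph Theory* 19 (1995).
5. Y. Caro, C. Zarb, Spreads of degrees in maximal $d$-degenerate graphs, arXiv:2612.16300.
6. A. Bickle, A survey of maximal $k$-degenerate graphs and $k$-trees, *Theory Appl. Graphs* (2024).
7. Z. Zhang, R. Tian, Potentially planar degree sequences: characterization and complexity, arXiv:2611.32060.
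8. J. Buhler, D. Eisenbud, R. Graham, C. Wright, Juggling drops and descents, *Amer. Math. Monthly* 101 (1994).
9. K. Jansen, S. Kratsch, D. Marx, I. Schlotter, Bin packing with fixed number of bins revisited, *J. Comput. System Sci.* 79 (2013).
10. R. L. Graham, Bounds on multiprocessing timing anomalies, *SIAM J. Appl. Math.* 17 (1969).
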